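\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{claimproof}{\par\noindent\emph{Proof:}\space}{\hfill$\square_{Claim}$\medskip}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
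\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title{Zilber's trichotomy for structures interpretable in algebraically closed valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\KK=(K,+,\cdot,v,\Gamma)$ be an algebraically closed valued field with residue field $k$, with no restriction on either characteristic. We show that the universe of every non locally modular strongly minimal structure interpretable in $\KK$ embeds definably in a power of $K$ or of $k$. By the theorem of Castle, Hasson and Ye on those two sorts, the structure then interprets $K$ or $k$. This proves the conjecture of Kowalski and Randriambololona, which had remained open for imaginary universes in positive residue characteristic. We then remove strong minimality: in any stable structure interpretable in $\KK$, every regular type is locally modular or non-orthogonal to an interpretable copy of $K$ or $k$.
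\end{abstract}

\tableofcontents

\section{Introduction and general facts}\label{sec:intro}

\subsection{Introduction}

The lines in the plane over a field form a two-parameter family of curves, and the field operations can be read off from the way these curves meet. Zilber conjectured that, among strongly minimal structures, such families have no other source: a strongly minimal structure that is not locally modular should interpret an infinite field. Hrushovski refuted this in \cite{Hr93}. The conclusion does hold for Zariski geometries \cite{HZ}, and it is expected to hold for structures that live inside a tame field.

Call $\MM$ a \emph{relic} of a structure $\KK$ if its universe and its basic relations are interpretable in $\KK$. For relics of an algebraically closed field, the trichotomy was proved on the affine line by Rabinovich \cite{Ra}, on curves by Hasson and Sustretov \cite{HS}, in characteristic zero by Castle \cite{Ca}, and in general by Castle, Hasson and Ye \cite{CHY}. For valued fields, Kowalski and Randriambololona proposed the following.

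\begin{conjecture}[Conjecture 1.1 of \cite{KR}]\label{conj}
Every non locally modular strongly minimal relic of an algebraically closed valued field interprets an infinite field.
\end{conjecture}

In \cite{KR} this is proved for expansions of $(K,+)$ in characteristic zero. In \cite{Pin} Pinzon proved it in all characteristics for expansions of the multiplicative group and of groups locally isomorphic to $(K,+)$; see also his work with Hasson and Onshuus \cite{HOP}. Building on this, Castle, Hasson and Ye \cite{CHY} proved it for all relics whose universe is a subset of some $K^n$.

In residue characteristic zero they also treated imaginary universes \cite[Theorem 12.26]{CHY}. In positive residue characteristic they reduced the problem to a conjectural linearity condition on the sort $K/\OO$, where $\OO$ is the valuation ring.

In this paper we prove Conjecture \ref{conj} in full. We show that, in every characteristic, the universe of a non locally modular strongly minimal relic embeds definably in a power of $K$ or of the residue field $k$. The field is then supplied by \cite{CHY}. This is Theorem \ref{thm:sm}.

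We also remove the hypothesis of strong minimality. In a stable relic, every non locally modular regular type is non-orthogonal to an interpretable field, which is a copy of $K$ or $k$. This is Theorem \ref{thm:stable}. In particular a relic of finite $U$-rank is one-based or interprets a field, and an example shows that this last dichotomy fails at rank $\omega$.

The general plan for Theorem \ref{thm:sm} is that of \cite[\S12]{CHY}. Following Halevi, Hasson and Peterzil \cite{HHP}, one finds an infinite piece of the universe $M$ in one of the sorts $K$, $k$, $\Gamma$, $K/\OO$, and one must exclude the last two. It is known that $M$ is almost internal to each of its infinite definable subsets $S$; see \cite[Corollary 12.18]{CHY} and \cite[\S2]{CH}. The parameters in that argument are chosen after $S$.

Our first observation is that no parameters are needed: $M$ is exactly the algebraic closure of $S$ in the relic. So we may fix a base model first and then take $S$ infinitesimal with respect to it. Our second observation is that infinitesimal pieces of $\Gamma$ and $K/\OO$ generate no new values for a suitable coarsening of $v$, so they cannot generate $M$. The argument does not analyse definable functions on $K/\OO$, and we neither use nor prove the linearity condition of \cite{CHY}.

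The paper is organized as follows. The rest of Section \ref{sec:intro} lists the facts that we quote. Section \ref{sec:prelim} proves the two observations above and the reduction to the four sorts. Section \ref{sec:sm} treats strongly minimal relics. Section \ref{sec:stable} treats stable relics, through a result on arbitrary stable theories of finite burden (Theorem \ref{thm:burden}).

\subsection{Preliminaries on Model Theory}

Our reference for stability theory is \cite{Pi}. Throughout, \emph{definable} allows parameters and imaginary sorts. A \emph{finite correspondence} between $X$ and $Z$ is a definable $R\subseteq X\times Z$ whose two projections are surjective and finite-to-one. A \emph{minimal} type is a stationary type of $U$-rank $1$.

\begin{defi}
Let $\MM$ be strongly minimal. A definable family $(C_s)_{s\in Q}$ of subsets of $M^2$ of Morley rank $1$, with $Q\subseteq M^m$, is an \emph{almost faithful family of plane curves} if for each $s\in Q$ only finitely many $s'\in Q$ have $C_s\cap C_{s'}$ infinite. Its \emph{rank} is $\RM(Q)$.
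\end{defi}

A strongly minimal structure is non locally modular exactly when it has such a family of rank at least $2$. The next fact is due to Hrushovski.

\begin{fact}[Proposition 5.3.2 of \cite{Pi}]\label{fact:curves}
Let $p$ be a non locally modular minimal type in a stable theory. Then there are types $\stp(ty/B)$ of $U$-rank $1$, with $t,y\models p$, whose canonical bases have arbitrarily large finite $U$-rank over the domain of $p$. In particular, a non locally modular strongly minimal structure has almost faithful families of plane curves of arbitrarily large rank.
\end{fact}

\begin{defi}
A \emph{pattern of depth $n$} in a definable set $X$ is an array of definable sets $X_{i,j}\subseteq X$, for $1\le i\le n$ and $j<\omega$, such that:
\begin{itemize}
\item the sets in each row are defined by instances of one formula, and for some $e$ any $e$ of them have empty intersection;
\item $\bigcap_i X_{i,\eta(i)}\neq\emptyset$ for every $\eta:\{1,\dots,n\}\to\omega$.
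\end{itemize}
A theory has \emph{finite burden} if, in each sort, the depths of patterns are bounded.
\end{defi}

These are the usual inp-patterns. Their depth is at most the dp-rank of $X$, and they pull back along definable surjections. Since ACVF is dp-minimal \cite{DGL} and dp-rank is subadditive \cite{KOU}, we have:

\begin{fact}\label{fact:burden}
In any set interpretable in ACVF the depths of patterns are bounded. Hence every relic of a model of ACVF has finite burden.
\end{fact}

\subsection{Valued Fields}

Let $\KK=(K,+,\cdot,v,\Gamma)$ be an algebraically closed, non-trivially valued field. We keep the notation $\OO$ and $k$.

The conclusions that we seek say that certain formulas, for some choice of parameters, define an injection, a field or an isomorphism. They therefore descend from elementary extensions. So we assume that $\KK$ is $\kappa$-saturated and strongly $\kappa$-homogeneous, with $\kappa$ much larger than the language of the relic. \emph{Small} means of size less than $\kappa$, and a \emph{model} is a small elementary submodel. Until Section \ref{sec:stable}, $\acl$ and $\dcl$ without a subscript are taken in $\KK^{eq}$.

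We count points and $K$ itself as balls. The radius of $\{x:v(x-a)\ge\rho\}$ and of $\{x:v(x-a)>\rho\}$ is $\rho$. An infinite ball is never a finite union of proper sub-balls.

\begin{fact}[see \cite{Ho} and \S2.1 of \cite{HHM}]\label{fact:acvf}\leavevmode
\begin{enumerate}
\item Every small algebraically closed subfield $L$ on which $v$ is non-trivial is a model. Hence $\acl(L)=\dcl(L)$, $\acl(L)\cap K=L$ and $\acl(L)\cap\Gamma=v(L^\times)$.
\item Every $A$-definable subset of $K$ is a finite union of \emph{Swiss cheeses} $b\setminus(b_1\cup\dots\cup b_r)$, where the $b_i$ are proper sub-balls of the ball $b$ and all these balls lie in $\acl(A)$.
\item The sorts $k$ and $\Gamma$ are stably embedded. They are a pure algebraically closed field and a pure divisible ordered abelian group.
\end{enumerate}
\end{fact}

\begin{fact}[Lemma 2.6.2 of \cite{HHM}]\label{fact:internal}
Let $X$ be definable, and suppose that no power of $X$ maps definably onto an infinite interval of $\Gamma$. Then $X\subseteq\dcl(F\cup k)$ for some finite set $F$.
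\end{fact}

\begin{fact}[Theorem 1 of \cite{CHY} and its Corollary]\label{fact:CHY}
Let $F$ be a model of ACVF or a pure algebraically closed field. Let $\MM$ be a non locally modular strongly minimal relic of $F$ whose universe is a subset of some $F^n$. Then $\MM$ interprets a field that is $F$-definably isomorphic to $F$.
\end{fact}

\section{Preliminaries}\label{sec:prelim}

\subsection{Infinite subsets of a strongly minimal relic}

If $t$ is transcendental over a subfield containing an infinite set $S$, then $(s_1,\dots,s_n)\mapsto\sum s_it^i$ is injective on $S^n$. This is the familiar reason why a field of finite burden has no infinite definable subfield that is not algebraic in it. The next proof replaces polynomials by plane curves.

\begin{prop}\label{prop:generate}
Let $\MM$ be a non locally modular strongly minimal relic of $\KK$, and let $S\subseteq M$ be infinite and $\KK$-definable, over any parameters. Then $M=\acl_{\MM}(S)$.
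\end{prop}

\begin{proof}
The set $M'=\acl_\MM(S)$ is infinite and algebraically closed, so it is an elementary substructure of $\MM$. Suppose that there is $t\in M\setminus M'$.

By Facts \ref{fact:curves} and \ref{fact:burden} there is an almost faithful family $(C_s)_{s\in Q}$, with $Q\subseteq M^m$, whose rank $n\ge2$ exceeds the depth of every pattern of $\KK$ in $M$. Morley rank is definable in $\MM$ and $\MM$ eliminates $\exists^\infty$. So we may take the family to be defined over a finite $A\subseteq M'$, and there is $e$ such that each $C_s$ has infinite intersection with $C_{s'}$ for at most $e$ values of $s'$.

After permuting coordinates and shrinking $Q$, we may assume that the projection $\pi:Q\to M^n$ onto the first $n$ coordinates is finite-to-one. Then $\pi(Q)$ has rank $n$, so it contains every $n$-tuple that is $\MM$-independent over $A$. Set
$$Q'=\{s\in Q:\pi(s)\in S^n\},\qquad Q'_y=\{s\in Q':(t,y)\in C_s\}\quad(y\in M).$$
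These sets are uniformly $\KK$-definable, and $Q'\subseteq (M')^m$.

If $s,s'\in Q'_y$, then $C_s\cap C_{s'}$ is definable in $\MM$ over $M'$ and contains the point $(t,y)\notin(M')^2$. It is therefore infinite. Hence
\begin{equation}\label{eq:bounded}
|Q'_y|\le e\quad\text{for all }y\in M.
\end{equation}

By saturation $S$ is not small. So we can choose $a_{i,j}\in S$, for $1\le i\le n$ and $j<\omega$, that are distinct and $\MM$-independent over $A$. Let
$$X_{i,j}=\{y\in M:\text{some }s\in Q'_y\text{ has }i\text{-th coordinate }a_{i,j}\}.$$
By (\ref{eq:bounded}), any $e+1$ sets in the same row have empty intersection.

Given $\eta:\{1,\dots,n\}\to\omega$, take $s\in Q'$ with $\pi(s)=(a_{1,\eta(1)},\dots,a_{n,\eta(n)})$. The curve $C_s$ meets every line $\{a\}\times M$ in a finite set. Indeed, by almost faithfulness only finitely many curves of the family contain a cofinite part of such a line, so otherwise $s\in\acl_\MM(Aa)$, whereas $\RM(s/A)=n\ge 2$.

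The first projection of $C_s$ is therefore cofinite, and its complement lies in $M'$. So $(t,y)\in C_s$ for some $y$, and this $y$ belongs to $\bigcap_iX_{i,\eta(i)}$. We have found a pattern of depth $n$ in $M$, a contradiction.
\end{proof}

\subsection{Interpretable sets and balls}

The following lemma is essentially known. It combines the reduction to four sorts of \cite{HHP} with an embedding argument from \cite[\S2]{HOP}; compare \cite[\S12]{CHY}. We give a direct proof.

\begin{lemma}\label{lem:sorts}
Let $X$ be a $\KK$-definable set that admits no definable injection into a power of $K$. Then some infinite definable subset of $X$ is in finite correspondence with a subset of $k$, of $\Gamma$, or of $K/\OO$.
\end{lemma}

\begin{proof}
Let $f:Y\to X$ be a surjection with $Y\subseteq K^m$, definable over a model $K_0$. For $x\in X$, the field $L_x=\acl(K_0x)\cap K$ is a model.

Suppose that $x\in\acl(L_x)$ for every $x$. Then $f^{-1}(x)$ has a point with coordinates in $L_x$. The conjugates of this point over $K_0x$ form a finite subset of $f^{-1}(x)$. This finite set is coded by a tuple from the field $K$, and the code is interdefinable with $x$ over $K_0$. By compactness $X$ splits into finitely many definable sets, each of which embeds in a power of $K$. Then so does $X$, contrary to our assumption.

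So we may fix $x\in X$ such that $x\notin\acl(L)$, where $L=L_x$.

\begin{claim}
There are a model $L'$ and an infinite ball $b\notin\acl(L')$ such that $x$ and $b$ are interalgebraic over $L'$.
\end{claim}

\begin{claimproof}
Let $V$ be the Zariski closure of $f^{-1}(x)$. It is invariant over $K_0x$, so it is defined over $L$. Take a model $L^*\supseteq L$ with $x\in\dcl(L^*)$. By saturation there is $a=(a_1,\dots,a_m)\in f^{-1}(x)$ with $\trdeg(a/L^*)=\dim V$. As $\trdeg(a/L)\le\dim V$, the tuple $a$ is algebraically independent from $L^*$ over $L$.

Let $i\geq1$ be least with $x\in\acl(La_1\dots a_i)$, and put $L'=L(a_1,\dots,a_{i-1})^{alg}$. Then $x\notin\acl(L')$ and $a_i\notin L'$. By independence $a_i\notin L^*(a_1,\dots,a_{i-1})^{alg}$, and so $a_i\notin\acl(L'x)$.

Choose an $L'$-formula $\theta(u,x')$, true of $(a_i,x)$, that has at most $e$ solutions $x'$ for each $u\in K$. The set $\theta(K,x)$ is infinite.

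Say that $W\subseteq K$ is \emph{large} in an infinite ball $b$ if $b\setminus W$ is covered by finitely many proper sub-balls of $b$. By Fact \ref{fact:acvf}(2), $\theta(K,x)$ is large in some infinite ball $b\in\acl(L'x)$. Finitely many sets that are large in $b$ have a common point. So $\theta(K,x')$ is large in $b$ for at most $e$ elements $x'$, and these include all conjugates of $x$ over $L'b$. Thus $x\in\acl(L'b)$, and in particular $b\notin\acl(L')$.
\end{claimproof}

By compactness, an infinite definable subset of $X$ is in finite correspondence with a definable set $\mathcal B$ of balls with radii in $\Gamma$, either all open or all closed.

Suppose that they are open, and send each one to the closed ball of the same radius that contains it. An infinite fibre of this map is identified, by an affine change of coordinate, with a subset of $k$. If all fibres are finite, we may replace $\mathcal B$ by its image.

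So suppose that the balls are closed. If infinitely many of them have the same radius, rescaling identifies these with a subset of $K/\OO$. Otherwise the radius is a finite-to-one map $\mathcal B\to\Gamma$.
\end{proof}

\subsection{Coarsenings}

For a convex subgroup $\Delta\le\Gamma$ put
$$E_\Delta=\Delta\ \cup\ \{u+\OO:u\in K^\times,\ v(u)\in\Delta\}\ \subseteq\ \Gamma\cup K/\OO.$$

\begin{lemma}\label{lem:coarse}
For every model $K_0$ and every convex subgroup $\Delta\le\Gamma$,
$$\Gamma\cap\acl(K_0\cup k\cup E_\Delta)\subseteq v(K_0^\times)+\Delta.$$
\end{lemma}

\begin{proof}
Let $w:K^\times\to\Gamma/\Delta$ be the coarsened valuation. By finite character and Fact \ref{fact:acvf}(1), it suffices to prove the following: for each model $L$ and each $e\in k\cup E_\Delta$, there is a model $L'\supseteq L$ with $e\in\dcl(L')$ and $w(L'^\times)=w(L^\times)$.

We use Gauss's formula, which applies to $v$ and to $w$. If $z$ lies in the valuation ring and its residue is transcendental over the residue field of $L$, then $L(z)$ has the same value group as $L$. This group is divisible, so it is also the value group of $L(z)^{alg}$.

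Let $e\in k$. If $e$ is in the residue field of $L$, take $L'=L$. Otherwise take $L'=L(z)^{alg}$ for a lift $z$ of $e$, and apply the formula to $v$.

Now let $e$ be $v(u)$ or $u+\OO$, where $v(u)\in\Delta$. For $c\in\OO^\times$ set $z_c=uc$ in the first case and $z_c=u+c$ in the second. Then $e\in\dcl(z_c)$ and $w(z_c)\ge0$. If $c$ and $c'$ have distinct residues in $k$, then $v(z_c-z_{c'})$ is $v(u)$ or $0$, so $z_c$ and $z_{c'}$ have distinct $w$-residues.

Since $k$ is not small, some $z_c$ has its $w$-residue outside the $w$-residue field of $L$, which is algebraically closed. Take $L'=L(z_c)^{alg}$ and apply the formula to $w$.
\end{proof}

\section{The Strongly Minimal Case}\label{sec:sm}

This section proves Conjecture \ref{conj} in the following form.

\begin{thm}\label{thm:sm}
Let $\KK$ be an algebraically closed valued field, of any characteristic and residue characteristic. Let $\MM$ be a non locally modular strongly minimal structure interpretable in $\KK$. Then one of the following holds:
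\begin{enumerate}
\item $M$ embeds $\KK$-definably in some $K^n$, and $\MM$ interprets a field that is $\KK$-definably isomorphic to $K$;
\item $M$ embeds $\KK$-definably in some $k^n$, and $\MM$ interprets a field that is $\KK$-definably isomorphic to $k$.
\end{enumerate}
\end{thm}

\subsection{The sorts $\Gamma$ and $K/\OO$}

\begin{prop}\label{prop:exclude}
Let $Z$ be an infinite subset of $\Gamma$ or of $K/\OO$, definable over a model $K_0$. Then there is an infinite definable $Z'\subseteq Z$ such that $Z\not\subseteq\acl(K_0\cup Z')$.
\end{prop}

\begin{proof}
For $\delta>0$ in $\Gamma$, let $B(\delta)$ denote $[-\delta,\delta]$ in the first case and $\{u+\OO:v(u)\ge-\delta\}$ in the second. These sets are infinite.

We first check that $Z$ contains a translate of some $B(\delta)$. For $\Gamma$ this is o-minimality.

For $K/\OO$, the preimage of $Z$ in $K$ contains a Swiss cheese $b\setminus(b_1\cup\dots\cup b_r)$ that meets infinitely many cosets of $\OO$. So $b$ is $K$ or has negative radius. Shrinking $b$ if it is not closed, we may assume that it is a closed ball of radius $\rho<0$ that still contains each $b_i$ properly. Among the infinitely many open balls of radius $\rho$ inside $b$, one misses all the $b_i$. It contains a closed ball of radius $\rho/2$, as required.

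As $K_0$ is a model, both $\delta$ and the translation can be taken over $K_0$. So we may assume that $B(\delta)\subseteq Z$, where $0<\delta\in v(K_0^\times)$.

By saturation, choose $\gamma>0$ smaller than every positive element of $v(K_0^\times)$. Let
$$\Delta=\{\alpha\in\Gamma: n|\alpha|<\gamma\text{ for all }n\in\mathbb N\}.$$
This is a convex subgroup, and by saturation it has an element $\epsilon>0$. We have
$$\gamma\notin v(K_0^\times)+\Delta.$$
Indeed, if $\beta\in v(K_0^\times)$ and $\gamma-\beta\in\Delta$, then $0<\beta/2<\gamma$, against the choice of $\gamma$.

Take $Z'=B(\epsilon)$. Then $Z'\subseteq Z\cap E_\Delta$, so Lemma \ref{lem:coarse} gives $\gamma\notin\acl(K_0\cup Z')$. On the other hand $\gamma\in\dcl(Z)$. In the first case $\gamma\in Z$. In the second, $Z$ contains a coset of $\OO$ all of whose elements have valuation $-\gamma$.
\end{proof}

\subsection{The residue field}

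\begin{lemma}\label{lem:residue}
If $X$ is definable and $X\subseteq\acl(K_0\cup k)$ for some model $K_0$, then $X$ embeds definably in a power of $k$.
\end{lemma}

\begin{proof}
Let $g:X^r\to\Gamma$ be definable over a model $K_1\supseteq K_0$. By Lemma \ref{lem:coarse} with $\Delta=0$, the image of $g$ lies in the small set $v(K_1^\times)$. So it is not an infinite interval.

By Fact \ref{fact:internal} and compactness, $X$ is the image of a definable subset of some $k^m$ under a definable map. The conclusion follows from Fact \ref{fact:acvf}(3) and elimination of imaginaries in $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sm}}

\begin{proof}
If $M$ embeds definably in some $K^n$, we transport the structure and apply Fact \ref{fact:CHY} to get (1). Suppose that it does not.

Lemma \ref{lem:sorts} gives a finite correspondence $R\subseteq S\times Z$, where $S\subseteq M$ is infinite and $Z$ is contained in $k$, $\Gamma$ or $K/\OO$. Fix a model $K_0$ over which $R$, $M$ and all basic relations of $\MM$ are defined.

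Let $Z'\subseteq Z$ be infinite and definable, over any parameters. The set $S'$ of points of $S$ related by $R$ to a point of $Z'$ is infinite, definable, and contained in $\acl(K_0\cup Z')$. By Proposition \ref{prop:generate},
\begin{equation}\label{eq:main}
M=\acl_\MM(S')\subseteq\acl(K_0\cup S')\subseteq\acl(K_0\cup Z').
\end{equation}
Since $Z\subseteq\acl(K_0\cup M)$, we get $Z\subseteq\acl(K_0\cup Z')$.

The model $K_0$ does not depend on $Z'$. So by Proposition \ref{prop:exclude}, $Z$ is contained neither in $\Gamma$ nor in $K/\OO$.

Therefore $Z\subseteq k$. By (\ref{eq:main}) and Lemma \ref{lem:residue}, $M$ embeds definably in some $k^n$. By Fact \ref{fact:acvf}(3) the transported structure is a relic of the pure field $k$, and Fact \ref{fact:CHY} gives (2).
\end{proof}

\section{The Stable Case}\label{sec:stable}

Local modularity makes sense for every regular type of a stable theory. We now prove the trichotomy in that generality, assuming neither finite rank nor superstability.

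\begin{thm}\label{thm:stable}
Let $\KK$ be an algebraically closed valued field and let $\NN$ be a stable structure interpretable in $\KK$. If the theory of $\NN$ has a non locally modular regular type $p$, then $\NN$ interprets a field that is $\KK$-definably isomorphic to $K$ or to $k$. When $\KK$ is sufficiently saturated and $p$ is over a small subset of $\NN$, the field can be chosen with generic type non-orthogonal to $p$.
\end{thm}

It will follow from Theorem \ref{thm:sm} and a statement that does not mention valuations.

\begin{thm}\label{thm:burden}
In a stable theory of finite burden, every non locally modular regular type is non-orthogonal to the generic type of a strongly minimal set.
\end{thm}

\begin{quote}
\textbf{Until Section \ref{sec:proofstable}, $T$ is a complete stable theory of finite burden, and we work in $\mathfrak C^{eq}$ for a monster model $\mathfrak C$ of $T$.}
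\end{quote}

\subsection{Preliminaries on regular types}

Regular types are stationary and non-algebraic. Forking makes the set of realizations of such a type a pregeometry. The type is \emph{locally modular} if this pregeometry is modular after localizing at a point.

\begin{fact}[\cite{Hr87}; \S7.2 of \cite{Pi}]\label{fact:nonorth}
Local modularity of a regular type depends only on its non-orthogonality class.
\end{fact}

We use finite burden only through the following well known bound on weight.

\begin{lemma}\label{lem:weight}
Suppose that $a_1,\dots,a_n$ are independent over $C$ and that $z$ forks with each $a_i$ over $C$. Then the sort of $z$ has a pattern of depth $n$.
\end{lemma}

\begin{proof}
Take $\psi_i(x,a_i)\in\tp(z/Ca_i)$ forking over $C$. Take Morley sequences $(a_{i,j})_{j<\omega}$ in $\stp(a_i/C)$, independent from one another over $C$. Each row $\{\psi_i(x,a_{i,j}):j<\omega\}$ is $e$-inconsistent for some $e$. Each tuple $(a_{i,\eta(i)})_{i\le n}$ has the same type over $C$ as $(a_i)_{i\le n}$, so each path is consistent.
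\end{proof}

Fix a non locally modular regular type $p$, with global non-forking extension $\pp$. By Fact \ref{fact:nonorth} we may assume that $p\in S(M_0)$, where $M_0$ is a $|T|^+$-saturated model. Let $P$ be its set of realizations. Unless we say otherwise, $M_0$ is tacitly added to every base set.

We say that $\pp$ is \emph{foreign} to $\tp(e/A)$ if, for every $B\supseteq A$, each realization of $\pp|B$ realizes $\pp|Be$. Over sets on which $\pp$ is based, this property passes to extensions and to non-forking restrictions \cite[\S7.1]{Pi}. Hrushovski's \emph{$p$-closure} is
$$\cl(A)=\{e\in\mathfrak C^{eq}:\pp\text{ is foreign to }\tp(e/A)\}.$$
It is a closure operator and contains $\acl(A)$. By regularity, $a\in P$ lies in $\cl(A)$ exactly when $a$ forks with $A$. So $\cl$ induces the pregeometry of $P$, whose dimension we denote by $\dim$.

\begin{fact}[Lemma 3.5.5 of \cite{Wa}; see also \S3 of \cite{PW}]\label{fact:cl}
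If $A\ind_BC$, then $\cl(AB)\ind_{\cl(B)}\cl(BC)$.
\end{fact}

For a finite tuple $u$ let $\cb(u/A)=\Cb(u/\cl(A))$. It depends only on $u$ and $\cl(A)$, and it is a tuple of at most $|T|$ elements of $\cl(A)$. We need two properties:
\begin{gather}
u\ind_AB\ \Longrightarrow\ \cb(u/AB)=\cb(u/A),\label{eq:cb1}\\
\cb(u/A)\subseteq\dcl(Au).\label{eq:cb2}
\end{gather}
The first follows from Fact \ref{fact:cl}. For the second, an automorphism fixing $Au$ preserves $\cl(A)$. So it preserves the stationary type $\tp(u/\cl(A))$ and fixes its canonical base.

\subsection{Finding a minimal type}

We first construct a replacement for large families of plane curves.

\begin{defi}
An \emph{$n$-code} is a triple $(\bar a,\bar t,z)$, where $\bar a\in P^n$, $\bar t$ is a finite tuple from $P$ and $z\in P$, such that $\bar a\bar t$ is an independent tuple,
$$z\in\cl(\bar a\bar t)\qquad\text{and}\qquad\bar a\subseteq\cl(\cb(\bar tz/\bar a)).$$
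\end{defi}

\begin{lemma}\label{lem:code}
There is an $\ell$-code for some $\ell\ge2$.
\end{lemma}

\begin{proof}
The pregeometry $P$ is not modular. By the usual criterion \cite[Appendix C.1]{TZ}, there are $t,y\in P$ and a finite $B\subseteq P$ such that $\dim(ty)=2$, $\dim(ty/B)=1$, and $\dim(ty/b)=2$ for every $b\in P\cap\cl(B)$. In particular $t\notin\cl(B)$ and $y\in\cl(Bt)$.

Let $c=\cb(ty/B)$. Let $\bar a=(a_1,\dots,a_\ell)$ be an independent tuple from $P$, of least possible length, with $c\subseteq\cl(\bar a)$. Such tuples exist, since a basis of $B$ is one.

\begin{claim}
$\bar a\subseteq\cl(c)$.
\end{claim}

\begin{claimproof}
Here we write base sets in full. Suppose, say, that $a_1\ind_{M_0}c$. Choose $M_1\prec M_0$ of size at most $|T|$ with $c\bar a\ind_{M_1}M_0$. Then $\pp$ is based on $M_1$, and by saturation some $a_1^*\in M_0$ realizes $\pp|M_1$.

Both $a_1$ and $a_1^*$ realize $\pp|M_1c$. So we can extend $a_1^*$ to a tuple $\bar a^*\equiv_{M_1c}\bar a$, with $\bar a^*\ind_{M_1ca_1^*}M_0$. Then $c\bar a^*\ind_{M_1a_1^*}M_0$, so $a_2^*,\dots,a_\ell^*$ are independent elements of $P$.

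Now $\pp$ is foreign to $\tp(c/M_0\bar a)$. Hence it is foreign to the non-forking restriction $\tp(c/M_1\bar a)$, to its conjugate $\tp(c/M_1\bar a^*)$, and to the extension $\tp(c/M_0\bar a^*)$. As $a_1^*\in M_0$, we get $c\subseteq\cl(a_2^*\dots a_\ell^*)$. This contradicts the choice of $\ell$.
\end{claimproof}

Thus $\cl(\bar a)=\cl(c)\subseteq\cl(B)$. It follows that $c=\cb(ty/\bar a)$ and that $\bar at$ is independent. Since $y$ forks with $Bt$ and $y\ind_{ct}B$, we have $y\in\cl(ct)=\cl(\bar at)$. So $(\bar a,t,y)$ is an $\ell$-code. Finally $\dim(ty/\bar a)=1$, so the choice of $t$, $y$ and $B$ forces $\ell\ge2$.
\end{proof}

\begin{lemma}\label{lem:grow}
There are $n$-codes for arbitrarily large $n$.
\end{lemma}

\begin{proof}
Let $(\bar a,\bar t,z)$ be an $n$-code. Conjugating the code of Lemma \ref{lem:code}, we obtain an $\ell$-code $(z\bar b,t',z')$, with $|\bar b|=\ell-1\geq1$, such that
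\begin{equation}\label{eq:glue}
\bar bt'z'\ind_z\bar a\bar t.
\end{equation}
We show that $(\bar a\bar b,\bar tt',z')$ is an $(n+\ell-1)$-code.

Since $\bar bt'\ind z$, we have $\bar bt'\ind\bar a\bar tz$. So $\bar a\bar b\bar tt'$ is independent. Clearly $z'\in\cl(\bar a\bar b\bar tt')$. Let $c=\cb(\bar tt'z'/\bar a\bar b)$. It remains to prove that $\bar a\bar b\subseteq\cl(c)$.

The sets $c\bar t\bar a\bar b$ and $z\bar b\bar a\bar t$ have the same closure. Using (\ref{eq:cb1}) first with (\ref{eq:glue}) and then with $t'z'\ind_{c\bar t}\bar a\bar b$, we get
$$\cb(t'z'/z\bar b)=\cb(t'z'/z\bar b\bar a\bar t)=\cb(t'z'/c\bar t\bar a\bar b)=\cb(t'z'/c\bar t)\subseteq\cl(c\bar t).$$
Since $(z\bar b,t',z')$ is a code, $z\bar b\subseteq\cl(c\bar t)$. As $\bar t\ind_c\bar a\bar b$, Fact \ref{fact:cl} now gives
$$\bar tz\bar b\ind_{\cl(c)}\cl(\bar a\bar b).$$

Therefore $\bar b\subseteq\cl(c)$ and $\cb(\bar tz/\bar a\bar b)\subseteq\cl(c)$. But $\bar tz\ind_{\bar a}\bar b$, so $\cb(\bar tz/\bar a\bar b)=\cb(\bar tz/\bar a)$. The closure of the latter contains $\bar a$, so $\bar a\subseteq\cl(c)$.
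\end{proof}

The next lemma is a local form of Lascar's argument for finding minimal types. For a global type $\qq$, write $\qq_\phi$ for its $\phi$-part.

\begin{lemma}\label{lem:approx}
Suppose that $p$ is orthogonal to all minimal types. Then for every formula $\phi(x,y)$ there is a global extension $\qq\ne\pp$ of $p$ with $\qq_\phi=\pp_\phi$.
\end{lemma}

\begin{proof}
We use the following local stability theory \cite[\S\S1.2--1.3]{Pi}. The space of global $\phi$-types has finite Cantor--Bendixson rank. If $A=\acl(A)$, a complete type over $A$ is consistent with exactly one global $\phi$-type that is definable over $A$. Among the global extensions of a $\phi$-type over a model $D$, the one definable over $D$ has strictly larger rank than all the others.

Suppose that the lemma fails for $\phi$. Since $p$ is not algebraic, it has global extensions $\qq\ne\pp$. Choose one for which $\qq_\phi$ has maximal rank, and let $e$ be the canonical parameter of the definition of $\qq_\phi$. As $\qq_\phi\neq\pp_\phi$, we have $e\notin\acl(M_0)$.

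Forking chains have bounded length, so every non-algebraic type has a minimal extension. Hence there is a model $D\supseteq M_0$ with $\tp(e/D)$ minimal.

Let $\qq'$ be the global non-forking extension of $\qq|D$. The type $\qq'_\phi$ is definable over $D$ and $\qq_\phi$ is not, so $\qq'_\phi$ has larger rank. By maximality $\qq'=\pp$.

Let $a\models\qq|\acl(De)$. Then $a\models\pp|D$, so $a\ind_De$ by orthogonality. Thus $\pp$ and $\qq$ agree over $\acl(De)$. Both $\pp_\phi$ and $\qq_\phi$ are definable over this set, so they are equal. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:minimal}
The type $p$ is non-orthogonal to a minimal type.
\end{prop}

\begin{proof}
Suppose not. Take an $n$-code $(\bar a,\bar t,z)$, where $n$ exceeds the depth of every pattern in the sort of $p$, and let $c=\cb(\bar tz/\bar a)$. Each $a_i$ forks with $c$. So it satisfies a formula $\phi_i(x,c_i)\notin\pp$, with $c_i$ a finite tuple from $M_0c$.

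Apply Lemma \ref{lem:approx} to $\phi_i$ to get $\qq_i$, and let $B_i\supseteq M_0$ be a small model on which $\qq_i$ is based. Conjugating over $M_0$ preserves the properties of $\qq_i$. So we may arrange successively that
$$a_i\models\qq_i|B_i\qquad\text{and}\qquad B_i\ind_{a_i}\bar a\bar tzB_1\dots B_{i-1}.$$
Put $B=\bigcup_iB_i$. Then $a_1B_1,\dots,a_nB_n,\bar t$ are independent, and $\bar tz\ind_{\bar a}B$. Consequently $a_1,\dots,a_n$ are independent over $B\bar t$, and $a_i\models\qq_i|B\bar t$.

Since $\qq_i\neq\pp$, each $a_i$ forks with $B$. So $\cl(\bar aB)=\cl(B)$, and by (\ref{eq:cb1}) and (\ref{eq:cb2}),
$$c=\cb(\bar tz/\bar aB)=\cb(\bar tz/B)\subseteq\dcl(B\bar tz).$$

If $a_i\ind_{B\bar t}z$, then $a_i\models\qq_i|B\bar tzc$. This puts $\phi_i(x,c_i)$ in $\qq_i$, and therefore in $\pp$, which is false. So $z$ forks with every $a_i$ over $B\bar t$. By Lemma \ref{lem:weight} this contradicts the choice of $n$.
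\end{proof}

\subsection{Finding a strongly minimal set}

We need two theorems of Buechler.

\begin{fact}[\cite{Bu87} and \cite{Bu85}]\label{fact:buechler}
In a superstable theory, a non-trivial minimal type is weakly minimal, and a weakly minimal type is locally modular or has Morley rank $1$. So a non locally modular minimal type has Morley rank $1$.
\end{fact}

Finite burden lets us do without superstability. The argument follows that of Proposition \ref{prop:generate}.

\begin{prop}\label{prop:stronglyminimal}
If $p$ is minimal, then some non-forking extension of $p$ contains a strongly minimal formula.
\end{prop}

\begin{proof}
By Fact \ref{fact:curves} there is a type $\stp(ty/B)$ of $U$-rank $1$, with $t,y\in P$, whose canonical base $c$ has rank $n\ge2$ larger than the depth of every pattern in the sort of $p$. As $c\not\subseteq\acl(t)$, we have $t\notin\acl(c)$ and $y\in\acl(ct)$.

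Continue $(t,y)$ to a Morley sequence $(t,y),(t_1,y_1),\dots,(t_n,y_n)$ in this type. As long as $c$ is not algebraic over $t_1y_1\dots t_{j-1}y_{j-1}$, the pair $t_jy_j$ forks with $c$ over that set. It then has rank $2$ over that set and lowers the rank of $c$ by exactly one. So $t_1,y_1,\dots,t_n,y_n$ are independent, and $c$ is interalgebraic with $\bar a=(y_1,\dots,y_n)$ over $t_1\dots t_n$.

Replace $M_0$ by a model containing $M_0t_1\dots t_n$ and independent from $c\bar aty$ over that set. Replace $p$ by its non-forking extension, and $P$ accordingly. Now $\bar at$ is an independent tuple from $P$, $U(ty/\bar a)=1$, and $\Cb(\stp(ty/\bar a))$ is interalgebraic with $\bar a$. Let $r=\tp(\bar aty)$.

\begin{claim}\label{claim:bipartite}
There are $\phi\in r$ and $m\in\mathbb N$ such that, for any $m$ distinct tuples $\bar a_i$, fewer than $m$ pairs $(t',y')$ satisfy all the formulas $\phi(\bar a_i,t',y')$.
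\end{claim}

\begin{claimproof}
Otherwise compactness gives arbitrarily long sequences of distinct tuples $\bar a_i$ and distinct pairs $u_j$ with $\bar a_iu_j\models r$ for all $i,j$. Choose $i$ with $\bar a_i\not\subseteq\acl(\bar a_0)$, and then $j$ with $u_j\not\subseteq\acl(\bar a_0\bar a_i)$. The type $\stp(u_j/\bar a_0\bar a_i)$ has rank $1$, so it forks neither over $\bar a_0$ nor over $\bar a_i$. Its canonical base is then interalgebraic with both tuples, a contradiction.
\end{claimproof}

By definability of types, the set
$$X=\{t':\ \exists y'\,\phi(\bar x,t',y')\text{ belongs to }\pp^{(n)}(\bar x)\}$$
is definable over $M_0$. It contains $t$, so it contains $P$.

\begin{claim}
$X\subseteq\acl(P)$.
\end{claim}

\begin{claimproof}
Suppose that $t'\in X\setminus\acl(P)$. Take $\bar a'\models\pp^{(n)}|M_0t'$ and $y'$ with $\phi(\bar a',t',y')$. If $m$ distinct tuples from $P^n$ satisfied $\phi(\bar x,t',y')$, Claim \ref{claim:bipartite} would put $t'$ in $\acl(P)$. So $\bar a'\subseteq\acl(t'y')$.

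Then $y'$ forks over $t'$ with each of the $n$ coordinates of $\bar a'$, and these are independent over $t'$. By Lemma \ref{lem:weight} this contradicts the choice of $n$.
\end{claimproof}

Every element of $X$ therefore has finite $U$-rank over $M_0$. By stability $X$ is stably embedded, so the structure induced on $X$ over $M_0$ is superstable, and $p$ is a non locally modular minimal type in it. By Fact \ref{fact:buechler}, $p$ has Morley rank $1$. Being a type over a model, it contains a strongly minimal formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}\label{sec:proofstable}

\begin{proof}[Proof of Theorem \ref{thm:burden}]
By Proposition \ref{prop:minimal} the given type is non-orthogonal to a minimal type. That type is not locally modular, by Fact \ref{fact:nonorth}. Apply Proposition \ref{prop:stronglyminimal} to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
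As before we may assume that $\KK$, and hence $\NN$, is sufficiently saturated, and that $p$ is over a small subset of $\NN$. By Fact \ref{fact:burden} and Theorem \ref{thm:burden}, $p$ is non-orthogonal to the generic type $q$ of a strongly minimal set $D$ in $\NN^{eq}$.

Give $D$ the structure induced by $\NN$ over the parameters defining it. This is a strongly minimal relic of $\KK$, and it is not locally modular by Fact \ref{fact:nonorth}. By Theorem \ref{thm:sm} it interprets a field $F$ that is $\KK$-definably isomorphic to $K$ or $k$.

The generic type of $F$ is non-algebraic and internal to $D$, so it is non-orthogonal to $q$. As $q$ has weight one and is non-orthogonal to $p$, the generic type of $F$ is non-orthogonal to $p$.
\end{proof}

A theory of finite $U$-rank is one-based exactly when all its minimal types are locally modular \cite[Proposition 2.5.8]{Pi}. So we obtain:

\begin{corollary}\label{cor:finite}
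A stable structure of finite $U$-rank that is interpretable in an algebraically closed valued field is one-based or interprets the valued field $K$, as a pure field, or the residue field $k$.
\end{corollary}

\begin{remark}
Finite rank cannot be dropped from Corollary \ref{cor:finite}. Fix $\gamma>0$ in $\Gamma$. Take as vertices the closed balls with radius in $\Gamma$, and join two balls when one contains the other and their radii differ by $\gamma$. Each vertex has infinitely many neighbours, exactly one of which contains it. There are no cycles, since a ball that is minimal in a cycle would be contained in two of its neighbours.

This relic is therefore a model of the theory of the free pseudoplane \cite[\S4.6]{Pi}. That theory is $\omega$-stable of rank $\omega$ and is not one-based. Its forking is trivial, so it interprets no infinite group. This is why Theorem \ref{thm:stable} is stated in terms of regular types.
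\end{remark}

\begin{thebibliography}{KOU}

\bibitem[Bu85]{Bu85} S. Buechler, The geometry of weakly minimal types, \emph{J. Symbolic Logic} 50 (1985).

\bibitem[Bu87]{Bu87} S. Buechler, On nontrivial types of $U$-rank 1, \emph{J. Symbolic Logic} 52 (1987).

\bibitem[Ca]{Ca} B. Castle, Restricted trichotomy in characteristic zero, arXiv:2209.00730.

\bibitem[CH]{CH} B. Castle and A. Hasson, Strongly minimal relics of $T$-convex fields, arXiv:2410.22442.

\bibitem[CHY]{CHY} B. Castle, A. Hasson and J. Ye, Zilber's trichotomy in Hausdorff geometric structures, arXiv:2405.02209.

\bibitem[DGL]{DGL} A. Dolich, J. Goodrick and D. Lippel, Dp-minimality: basic facts and examples, \emph{Notre Dame J. Form. Log.} 52 (2011).

\bibitem[HHP]{HHP} Y. Halevi, A. Hasson and Y. Peterzil, Interpretable fields in various valued fields, \emph{Adv. Math.} 404 (2022).

\bibitem[HHM]{HHM} D. Haskell, E. Hrushovski and D. Macpherson, Definable sets in algebraically closed valued fields: elimination of imaginaries, \emph{J. Reine Angew. Math.} 597 (2006).

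\bibitem[HOP]{HOP} A. Hasson, A. Onshuus and S. Pinzon, Strongly minimal group relics of algebraically closed valued fields, arXiv:2401.14618.

\bibitem[HS]{HS} A. Hasson and D. Sustretov, Incidence systems on Cartesian powers of algebraic curves, preprint, 2017.

\bibitem[Ho]{Ho} J. Holly, Canonical forms for definable subsets of algebraically closed and real closed valued fields, \emph{J. Symbolic Logic} 60 (1995).

\bibitem[Hr87]{Hr87} E. Hrushovski, Locally modular regular types, in \emph{Classification Theory}, Lecture Notes in Math. 1292, Springer, 1987.

\bibitem[Hr93]{Hr93} E. Hrushovski, A new strongly minimal set, \emph{Ann. Pure Appl. Logic} 62 (1993).

\bibitem[HZ]{HZ} E. Hrushovski and B. Zilber, Zariski geometries, \emph{J. Amer. Math. Soc.} 9 (1996).

\bibitem[KOU]{KOU} I. Kaplan, A. Onshuus and A. Usvyatsov, Additivity of the dp-rank, \emph{Trans. Amer. Math. Soc.} 365 (2013).

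\bibitem[KR]{KR} P. Kowalski and S. Randriambololona, Strongly minimal reducts of valued fields, \emph{J. Symbolic Logic} 81 (2016).

\bibitem[PW]{PW} D. Palac\'{\i}n and F. Wagner, Ample thoughts, \emph{J. Symbolic Logic} 78 (2013).

\bibitem[Pi]{Pi} A. Pillay, \emph{Geometric Stability Theory}, Oxford Logic Guides 32, 1996.

\bibitem[Pin]{Pin} S. Pinzon, \emph{Strongly minimal reducts of algebraically closed valued fields}, PhD thesis, arXiv:2308.16133.

\bibitem[Ra]{Ra} E. Rabinovich, \emph{Definability of a field in sufficiently rich incidence systems}, QMW Maths Notes 14, 1993.

\bibitem[TZ]{TZ} K. Tent and M. Ziegler, \emph{A Course in Model Theory}, Cambridge University Press, 2012.

\bibitem[Wa]{Wa} F. Wagner, \emph{Simple Theories}, Kluwer, 2000.

\end{thebibliography}

\end{document}
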